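# Polynomial solutions of second-order differential equations in two real variables: the case of an arbitrary flag

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The generalized Bochner problem is considered for second-order operators in two real variables, without prescribing the invariant spaces of polynomials. We prove that an operator preserving any complete flag of subexponential growth preserves, after a polynomial change of variables, the flag of a weighted degree with weights $(1,r)$, where $r$ is an integer. It is then a quadratic polynomial in the generators of $sl_3({\bf R})$ or $gl_2({\bf R})\ltimes{\bf R}^{r+1}$, up to one additional term at $r=2$. The same holds when the eigenfunctions obey recurrence relations of bounded length. The statement fails for third-order operators and in three variables. An application to diffusion orthogonal polynomials is given.

---

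Consider the equation

$$T\varphi(x,y)=\lambda\,\varphi(x,y) \tag{0}$$

for a real linear differential operator $T$. If its polynomial solutions span ${\bf R}[x,y]$, then $T$ preserves a *flag*: an increasing sequence $V_0\subset V_1\subset\dots$ of non-zero finite-dimensional spaces whose union is ${\bf R}[x,y]$. Our aim is to classify such operators when the flag is not known in advance.

**Definition.** A flag is **moderate** if

$$xV_n+yV_n\subset V_{n+1},\qquad \liminf_{n\to\infty}\,(\dim V_n)^{1/n}=1 . \tag{1}$$

A basis of ${\bf R}[x,y]$ is **recurrent** if there is a number $K$ such that, for each basis element $\varphi$, both $x\varphi$ and $y\varphi$ are combinations of at most $K$ basis elements.

Every flag has a subflag obeying the first condition in (1), so the restriction lies in the growth alone. The spaces $V_n$ need not be spanned by monomials, be compatible with products, or carry an action of a Lie algebra.

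In the paper [1] Turbiner studied the operators preserving three families of spaces, with triangular and rectangular Newton diagrams. The complete flags among them are

$${\cal P}_{r,n}=\langle\, x^iy^j : i+rj\le n\,\rangle ,\qquad n=0,1,2,\dots \tag{2}$$

for a fixed integer $r\geq1$. The main theorem of [1] assumes that the invariant space is an irreducible module of a given Lie algebra. It expresses $T$ through the generators, modulo an annihilator. Finkel and Kamran [2] supplied degree bounds for the three families and corrected the case $r\ge2$, where the module is reducible.

Later classifications in two variables also fix the flag. Bakry, Orevkov and Zani [3] classified diffusion operators with orthogonal polynomial eigenfunctions for the ordinary degree, and Orevkov [4] did so for all weighted degrees. The introduction of [4] raises the problem for a general flag and regards it as out of reach unless the flag is in some way natural. For superintegrable systems, flags (2) and hidden algebras have been found model by model [5].

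In one variable a complete polynomial eigenbasis forces the operator to preserve the degree, and the problem with recurrences has recently been solved in all orders [6,7]. In two variables the polynomial changes of variables form an infinite-dimensional group. (By such a change we always mean one with a polynomial inverse.) Normal forms under this group were known for vector fields [8,9,10], but, to our knowledge, not for second-order operators.

We prove that for second-order operators the flags (2) are universal. *A moderate invariant flag, or a recurrent eigenbasis, forces $T$ to preserve one of the flags (2) in suitable polynomial coordinates.* Thus the Lie algebra, which is a hypothesis in [1], becomes a conclusion. The precise statement is the Main Theorem of Section 2.

The reduction by Newton polygons in Section 2 follows the scheme used by Rentschler [8] for vector fields and by Dixmier [11] for the Weyl algebra. For vector fields that scheme rests on the Leibniz rule. Our main step, Theorem 3.1, replaces this rule by a study of an ordinary differential equation with a large parameter.

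## 1 Polynomials in two real variables

### 1.1 Flags of the standard type

As in [1], the term $x^iy^j\partial_x^k\partial_y^l$ has the **grading vector** $v=(v_x,v_y)=(i-k,j-l)$. For positive weights $w=(p,q)$ its **degree** is $pv_x+qv_y$. The same weights define the degree of a polynomial. The **leading part** of an operator or a polynomial is the sum of its terms of highest degree.

Take the operators

$$\partial_x,\quad x\partial_x,\quad y\partial_y,\quad x^i\partial_y\ \ (0\le i\le r),\qquad\text{and also } y\partial_x \text{ if } r=1 . \tag{3}$$

Up to additive constants, these are the generators of non-positive grading of $sl_3({\bf R})$ for $r=1$, and of $gl_2({\bf R})\ltimes{\bf R}^{r+1}$ for $r\ge2$, in the realizations of [1]. The two lemmas of this subsection are known (see [1,2] and [4, §3.2]). We include the short proofs.

**LEMMA 1.1** *An operator of order at most two preserves all the spaces (2) iff*

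$$T=\sum_{k+l\le2}A_{kl}(x,y)\,\partial_x^k\partial_y^l,\qquad A_{kl}\in{\cal P}_{r,\,k+rl}. \tag{4}$$

*Such an operator is a polynomial of degree at most two in the generators (3), plus a multiple of $y\partial_x^2$ if $r=2$.*

**Proof.** The coefficients are polynomials, as one sees by applying $T$ to $1,x,y,x^2,xy,y^2$. A non-zero leading part cannot annihilate all monomials. Hence the flag is preserved iff no term has positive degree for the weights $(1,r)$, and this is (4).

The first-order terms allowed in (4) are the operators (3). Every allowed second-order term is a product of two of them modulo first-order terms, except for $y\partial_x^2$ at $r=2$. ∎

The number of free parameters in (4) is $25$ for $r=1$, $26$ for $r=2$, and $5(r+3)$ for $r\ge3$.

**LEMMA 1.2** *Let $\varrho\ge1$ be real, and let $r=\lceil\varrho\rceil$. If an operator of order at most two has no terms of positive degree for the weights $(1,\varrho)$, then it has the form (4).*

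**Proof.** We may assume $\varrho>1$. If $v_y\le0$, then $v_x+rv_y\le v_x+\varrho v_y\le0$. If $v_y>0$, then $-2\le v_x\le-\varrho v_y$. This forces $v=(-2,1)$ and $r=2$, so $v_x+rv_y=0$. ∎

### 1.2 Moderate flags and recurrent bases

**Definition.** A set of operators of order at most two is **regular** if all its elements preserve one moderate flag, or all are diagonal in one recurrent basis.

**LEMMA 2.1** *(i) A regular set consists of operators with polynomial coefficients, and its linear span is regular and finite-dimensional.*

*(ii) Regularity is preserved by polynomial changes of variables.*

**Proof.** (i) An operator of order at most two is determined by its values on $1,x,y,x^2,xy,y^2$. These monomials lie in a finite-dimensional space of polynomials which is invariant under the whole set.

(ii) Let the new variables have ordinary degree at most $d$ in the old ones. Multiplication by them maps $V_n$ into $V_{n+d}$. Since $\dim V_n$ is monotone, the subflag $V_{dn}$ is moderate in the new variables. In the case of a recurrent basis, the product of a basis element and a fixed polynomial involves a bounded number of basis elements. ∎

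For the rest of Subsections 1.2 and 1.3 the weights $p,q$ are coprime positive integers. An operator is **locally nilpotent** if each polynomial is annihilated by some power of it.

**LEMMA 2.2** *Let $T$ belong to a regular set, and let its leading part $H$ have degree $\delta>0$. Then:*

*(i) $H$ is locally nilpotent;*

*(ii) there is a sequence of non-zero homogeneous polynomials $f$, of degrees $n\to\infty$, and of integers $m\ge1$ with $m/n\to0$, such that*

$$Hf=0,\qquad H^m(xf)=H^m(yf)=0. \tag{5}$$

**Proof.** Let $\varphi$ have degree $n$ and leading part $f$. Then $T^i\varphi$ has degree at most $n+i\delta$, and its component of that degree is $H^if$. Every polynomial lies in a finite-dimensional invariant space, where the degrees are bounded. This gives (i).

Suppose that $T$ preserves a moderate flag. Let $D_l$ be the largest degree occurring in $V_l$, so that $D_{l+1}\ge D_l+1$. Choose $\varphi\in V_l$ of degree $D_l$, with leading part $f$. Then $Hf=0$.

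If $H^m(xf)\ne0$, the polynomials $T^i(x\varphi)$, $0\le i\le m$, lie in $V_{l+1}$ and have the distinct degrees $D_l+p+i\delta$. Therefore

$$m<m_l:=\min\,(\dim V_{l+1},\ D_{l+1}-D_l).$$

The same holds with $y$ in place of $x$. So (5) is true with $n=D_l$ and $m=m_l$.

Suppose that $m_l\ge\epsilon D_l$ for some $\epsilon>0$ and all large $l$. Then $D_{l+1}\ge(1+\epsilon)D_l$ and $\dim V_{l+1}\ge\epsilon D_l$, contrary to (1). Hence $m_l/D_l\to0$ along a subsequence.

Suppose now that $T$ is diagonal in a recurrent basis. Take basis elements $\varphi$ of growing degrees. Each is annihilated by one factor $T-\lambda$, and each of $x\varphi$, $y\varphi$ by a product of $K$ such factors. The components of top degree give (5) with $m=K$. ∎

### 1.3 Homogeneous operators of positive degree

Here we work over ${\bf C}$. Let $H\neq0$ be a homogeneous operator of order at most two and of degree $\delta>0$.

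A homogeneous polynomial of degree $n$ can be written as

$$f=x^{n/p}F(z),\qquad z=yx^{-q/p},\qquad F(z)=f(1,z).$$

Multiplication by $x$ leaves $F$ unchanged. The operators $y$, $\partial_y$, $\partial_x$ act on $F$ as $z$, $\partial$, $(n-qz\partial)/p$, where $\partial=d/dz$. Consequently $H$ acts on $F$ as

$$H_n=a(z)\,\partial^2+\big(b_0(z)+n\,b_1(z)\big)\partial+c(z,n), \tag{6}$$

with polynomial coefficients. Interchanging $x$ and $y$ gives a *mirror* reduction, with $\tilde F(s)=f(s,1)$ and coefficients $\tilde a,\tilde b_0,\tilde b_1,\tilde c$.

The irreducible homogeneous polynomials are, up to a factor, $x$, $y$, and the binomials $y^p-\gamma x^q$ with $\gamma\ne0$. We call them **curves**, and write ${\rm ord}_h f$ for the multiplicity of the curve $h$ in $f$.

**Definition.** Let $k(h)$ be the minimum of ${\rm ord}_h(Hf)-{\rm ord}_hf$ over all homogeneous $f\neq0$. The curve $h$ is **invariant** if $k(h)\ge0$.

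In particular, $k(x)$ and $k(y)$ are the least values of $v_x$ and $v_y$ among the terms of $H$.

Every $\zeta\in{\bf C}$ is a simple root of $h(1,z)$ for exactly one curve $h\ne x$, and ${\rm ord}_hf$ is the order of $F$ at $\zeta$. With $t=z-\zeta$ we have

$$H_n\,t^j=P(n,j)\,t^{j+k}+O(t^{j+k+1}), \tag{7}$$

where $P$ is a non-zero polynomial and

$$k=\min({\rm ord}_\zeta a-2,\ {\rm ord}_\zeta b_0-1,\ {\rm ord}_\zeta b_1-1,\ {\rm ord}_\zeta c).$$

The order of $c$ is taken here for generic $n$. Testing on $f=h^jx^l$ shows that $k=k(h)$. Thus $h$ is invariant iff

$$a(\zeta)=a'(\zeta)=b_0(\zeta)=b_1(\zeta)=0. \tag{8}$$

**LEMMA 3.1** *Let $H$ be locally nilpotent, and let $h$ be an invariant curve. Then:*

*(i) $k(h)\deg h>\delta$;*

*(ii) there is no other invariant curve;*

*(iii) if $h$ is a binomial, then $p=1$ or $q=1$.*

**Proof.** (i) By symmetry we may assume $h\ne x$. Put $k=k(h)$, and suppose that $k\deg h\le\delta$. Choose $j,l\ge0$ such that $P(n,j)\ne0$ for $n=j\deg h+lp$. The polynomial $i\mapsto P(n+i\delta,j+ik)$ is non-zero, so it has no roots $i\ge i_0$ for some positive multiple $i_0$ of $p$. The polynomial

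$$f=h^{\,j+i_0k}\;x^{\,l+i_0(\delta-k\deg h)/p}$$

has degree $n+i_0\delta$. By (7), ${\rm ord}_h H^if=j+(i_0+i)k$ for all $i\ge0$. So $H^if$ never vanishes, a contradiction.

(ii) Let $g$ be a second invariant curve. Then $H(h^ig^j)$ is divisible by $h^{i+k}g^j$, whose degree is too large by (i). Hence $H(h^ig^j)=0$ for all $i,j$. By Euler's identity the Jacobian of $h,g$ does not vanish identically, so they serve as local coordinates somewhere. It follows that $H=0$, a contradiction.

(iii) Suppose that $p,q\ge2$. The field $X=h_y\partial_x-h_x\partial_y$ has degree $pq-p-q>0$. Since $h_x$ and $h_y$ are coprime, every polynomial vector field annihilating $h$ is a polynomial multiple of $X$. Such a field of negative degree is therefore zero.

The operator $G=h^{-k}H$ has polynomial coefficients and preserves each ideal $(h^j)$. Its degree is negative by (i), so $G(h^j)=0$ for all $j\ge0$. Put

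$$\Gamma(u,v)=G(uv)-uGv-vGu.$$

This is the symmetric form in $du,dv$ given by the second-order part of $G$. The expression $h^{-1}\Gamma(h,\cdot)$ is a polynomial vector field of negative degree which annihilates $h$. Hence $\Gamma(h,\cdot)=0$.

Coprimality now gives $\Gamma(u,v)=e\,X(u)X(v)$ with a polynomial $e$. Its degree is negative, so $e=0$. Then $G$ is itself a vector field of negative degree annihilating $h$. Thus $G=0$, a contradiction. ∎

**LEMMA 3.2** *Take a real linear space of operators of order at most two, homogeneous of the same degree $\delta>0$. Suppose that each non-zero element is locally nilpotent and has an invariant curve. Then this curve is the same for all of them.*

**Proof.** Let $H^{(1)},H^{(2)}$ be linearly independent, and let $h_\sigma$ be the curve of $H^{(1)}+\sigma H^{(2)}$. Invariance is a linear condition on the operator. So if $h_\sigma$ coincides for two values of $\sigma$, it is invariant for both operators, and Lemma 3.1(ii) finishes the proof.

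Otherwise there are infinitely many distinct points $\zeta_\sigma$ corresponding to curves $h_\sigma\neq x$. By Lemma 3.1(i), $k(h_\sigma)\ge1$. Hence each of the coefficients $a,b_0,b_1$, written as $u_1+\sigma u_2$, vanishes at $\zeta_\sigma$ to order at least two.

The Wronskian of $u_1,u_2$ then has infinitely many zeros, so both are constant multiples of one polynomial. If they were not both zero, that polynomial would vanish at all but one of the $\zeta_\sigma$, which is impossible. Thus $a=b_0=b_1=0$, and $H^{(1)}$ acts as multiplication by $c(z,n)\not\equiv0$. It is then injective in all large degrees, so it is not locally nilpotent. ∎

**THEOREM 3.1** *If $H$ has property (ii) of Lemma 2.2, then it has an invariant curve.*

**Proof.** Assume that there is none. Then (8) fails at every point, in both reductions. All hypotheses are symmetric in $x$ and $y$, so each statement proved for (6) holds for the mirror reduction too.

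Take $f,n,m$ far along the sequence (5). The constants in $O(\cdot)$ depend only on $H$ and the weights. Put

$$n_i=n+p+i\delta,\qquad M=H_{n_{m-1}}\cdots H_{n_1}H_{n_0}.$$

The equations $Hf=0$ and $H^m(xf)=0$ become $H_nF=0$ and $MF=0$.

*Step 1. We have $a\not\equiv0$, and $F$ has $n/q-O(m)$ simple roots.*

Let $\zeta$ be a root of $F$ of multiplicity $\alpha$. If $a(\zeta)\ne0$, then $\alpha=1$ by uniqueness for the Cauchy problem. If $a(\zeta)=0$, then for every $\nu$

$$H_\nu t^j=j\,\ell(\nu,j)\,t^{j-1}+O(t^j),\qquad \ell(\nu,j)=a'(\zeta)(j-1)+b_0(\zeta)+\nu b_1(\zeta).$$

The equation $H_nF=0$ gives $\ell(n,\alpha)=0$.

Suppose that $\alpha\ge m$. If $\ell(n_i,\alpha-i)\ne0$ for all $0\le i<m$, then $MF$ has order exactly $\alpha-m$ at $\zeta$, although $MF=0$. So $\ell(n_i,\alpha-i)=0$ for some such $i$. Subtracting $\ell(n,\alpha)=0$, we get

$$i\,a'(\zeta)=(p+i\delta)\,b_1(\zeta).$$

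If $a'(\zeta)=0$, then $b_1(\zeta)=0$, and $\ell(n,\alpha)=0$ gives $b_0(\zeta)=0$. This is the excluded case (8). Hence $a'(\zeta)\ne0$ and $b_1(\zeta)/a'(\zeta)\ge0$. Now $\ell(n,\alpha)=0$ yields

$$\alpha\le1+|b_0(\zeta)/a'(\zeta)|.$$

Since $a$ has finitely many simple zeros, every root of $F$ has multiplicity $O(m)$.

The mirror statement at $s=0$ says that ${\rm ord}_xf=O(m)$. Therefore

$$\deg F=(n-p\,{\rm ord}_xf)/q=n/q-O(m).$$

If $a\equiv0$, each root of $F$ is a root of $b_0+nb_1$. This polynomial has bounded degree and is non-zero for large $n$. We would get $\deg F=O(m)$, contrary to $m/n\to0$.

So $a\not\equiv0$. Its zeros account for $O(m)$ roots of $F$, counted with multiplicity, and the remaining roots are simple.

*Step 2. The operator $M$ is divisible on the right by $H_n$.*

Work modulo operators $QH_n$, where $Q$ has rational coefficients. Then $a^j\partial^j\equiv u_j\partial+v_j$, with polynomials $u_j,v_j$ of degree $O(j)$. This follows by induction from

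$$a^{j+1}\partial^{j+1}=(a\partial-ja')\,a^j\partial^j,\qquad a\partial^2\equiv-(b_0+nb_1)\partial-c(z,n).$$

The operator $M$ has order at most $2m$ and coefficients of degree $O(m)$. Hence

$$a^{2m}M=QH_n+u\,\partial+v,$$

with polynomials $u,v$ of degree $O(m)$.

Applying this to $F$ gives $uF'+vF=0$. So $u$ vanishes at every simple root of $F$. By Step 1 these roots outnumber $\deg u$. Thus $u=0$, then $v=0$, and

$$M=a^{-2m}QH_n. \tag{9}$$

*Step 3. Choice of a singular point.*

Put $\omega=-b_1\,dz/a$ and $\tilde\omega=-\tilde b_1\,ds/\tilde a$. Denote their residues at finite points by $\beta_\zeta$ and $\tilde\beta_\zeta$. We claim that the following form of the Fuchs relation holds:

$$q\sum_{\zeta\in{\bf C}}\beta_\zeta+p\,\tilde\beta_0=2. \tag{10}$$

By Abel's formula, $\omega$ is the coefficient of $n$ in $d\log W$, where $W$ is the Wronskian of two independent solutions of $H_n\psi=0$. The same holds for $\tilde\omega$.

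Under the substitution $z=\tau^{-q}$, $s=\tau^p$, the solutions of the two reductions are related by $\tilde\psi=\tau^n\psi$. The Wronskians therefore differ by $\tau^{2n}$ times a factor independent of $n$. So $\tilde\omega=\omega+2\,d\tau/\tau$. Taking residues at $\tau=0$ gives $p\tilde\beta_0=q\,{\rm res}_\infty\,\omega+2$, which is (10).

By (10), one of these residues has positive real part. Interchanging $x$ and $y$ if necessary, we fix a point $\zeta\in{\bf C}$ at which $\beta=\beta_\zeta$ satisfies ${\rm Re}\,\beta>0$. Then $a(\zeta)=0$.

*Step 4. A formal solution at this point contradicts (9).*

Put $t=z-\zeta$, $b=b_0+nb_1$ and $A=a'(\zeta)$. The substitution $\partial\mapsto\partial+(a'-b)/a$ is an automorphism of the algebra of operators with rational coefficients. Let $L_\nu$ be the image of $H_\nu$. A direct calculation gives

$$L_n=a\partial^2+(2a'-b)\partial+a''-b'+c(z,n),$$

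$$L_\nu=L_n+(\nu-n)\Big(b_1\partial+\frac{b_1(a'-b)}{a}\Big)+c(z,\nu)-c(z,n). \tag{11}$$

In particular,

$$L_nt^j=j\,\Lambda(j)\,t^{j-1}+O(t^j),\qquad \Lambda(j)=A(j+1)-b(\zeta).$$

For large $n$ we have $\Lambda(j)\ne0$ for all integers $j\ge-m$. Indeed:

- If $A=0$, then $\Lambda(j)=-b_0(\zeta)-nb_1(\zeta)$. This is non-zero for large $n$, because (8) fails.
- If $A\ne0$, then $\Lambda(j)/A=j+1-b_0(\zeta)/A+\beta n$. Its real part is positive, because $m/n\to0$.

So the equation $L_n\psi=0$ can be solved recursively by a formal series $\psi=1+\psi_1t+\dots$. By (9),

$$L_{n_{m-1}}\cdots L_{n_0}\,\psi=0. \tag{12}$$

Suppose first that $\omega$ has a pole of order $\kappa\ge2$ at $\zeta$. Since $(a'-b)(\zeta)=\Lambda(0)\ne0$, the fraction in (11) has a pole of order exactly $\kappa$. All other terms lower the order of a Laurent series by at most one. For $\nu\ne n$, therefore, $L_\nu$ lowers the order by exactly $\kappa$ and is injective. As $n_i>n$, this contradicts (12).

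Suppose now that the pole is simple. Then $b_1/a=-\beta/t+O(1)$ and $b_1(\zeta)=-\beta A$. Formula (11) gives

$$L_\nu t^j=\big(j-(\nu-n)\beta\big)\,\Lambda(j)\,t^{j-1}+O(t^j).$$

Take $\nu=n_i$ and $j=-i$, with $0\le i<m$. The first factor equals $-i-(p+i\delta)\beta$ and has negative real part. The second factor is non-zero. Hence the left side of (12) has order exactly $-m$, and it cannot vanish. ∎

### 1.4 Discussion

The restrictions on the order and on the number of variables are both necessary.

*Order three.* The operator $U=\exp(x^3\partial_y^2)$ is an invertible map of ${\bf R}[x,y]$, and it commutes with $E=2x\partial_x+3y\partial_y$. Put

$$T=U(y\partial_x+E)U^{-1}=(y+2x^3\partial_y)(\partial_x-3x^2\partial_y^2)+E .$$

We have $U^{-1}xU=x$ and $U^{-1}yU=y-2x^3\partial_y$. It follows that the $T$-invariant flag $V_n=U{\cal P}_{1,2n}$ is moderate. It also follows that the eigenfunctions $U\big((x-y)^iy^j\big)$, with eigenvalues $2i+3j$, form a recurrent basis.

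Suppose that $T$ does not raise a weighted degree $d$, taken with positive weights in some polynomial coordinates. From

$$Tx=y+2x,\qquad T(y^2)=-6x^2y+6y^2$$

we get $d(y)\le d(x)$ and $2d(x)+d(y)\le2d(y)$. Thus $d(x)\le0$, which is absurd. So $T$ preserves none of the flags (2) in any polynomial coordinates.

*Three variables.* Bass [12] proved that the locally nilpotent vector field $(xz+y^2)(x\partial_y-2y\partial_z)$ is not triangular in any polynomial coordinates. It preserves a flag of polynomial growth, formed by the powers $W^n$ of a finite-dimensional invariant space $W$ containing $1,x,y,z$.

On the other hand, a locally nilpotent field which does not raise a positive weighted degree becomes triangular after linear changes among the variables of equal weight. So this field preserves no such degree.

## 2 General consideration

The results of Section 1 combine into the following classification.

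**(Main) Theorem.** *Let ${\cal T}$ be a set of real differential operators in two variables, of order at most two. Suppose that they all preserve one moderate flag, or that they are all diagonal in one recurrent basis.*

*Then there are a real polynomial change of variables and an integer $r\ge1$, common to all of ${\cal T}$, after which every $T\in{\cal T}$ preserves the spaces ${\cal P}_{r,n}$ for all $n$. In these variables $T$ has the form (4). It is a polynomial of degree at most two in the generators (3), plus a multiple of $y\partial_x^2$ if $r=2$.*

*Conversely, every operator which can be brought to the form (4) preserves a moderate flag.*

**Proof.** The converse follows from Lemma 2.1(ii), since the flag ${\cal P}_{r,rn}$ is moderate.

For the direct statement, Lemma 2.1 allows us to take ${\cal T}$ to be a finite-dimensional linear space and to change variables freely. Let $N$ be the finite set consisting of $0$ and the grading vectors of all terms of all $T\in{\cal T}$. For real positive weights $w=(p,q)$ put

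$$\delta(w)=\max_{v\in N}(pv_x+qv_y)\ge0,\qquad \mu=\inf_{p,q\ge1}\delta(p,q),$$

and let $N_w$ be the set where the maximum is attained.

If $\delta(w)=0$ for some $w$, the theorem follows from Lemmas 1.2 and 1.1, after interchanging $x$ and $y$ if necessary. So assume that $\delta(w)>0$ for all $w$. We show that $\mu$ is then a positive integer, and that a polynomial change of variables makes it strictly smaller. This can be repeated only finitely many times, which proves the theorem.

*Three kinds of weights.* Let $p,q$ be coprime integers. The components of degree $\delta(w)$ of the operators of ${\cal T}$ form a linear space, and each non-zero element of it is a leading part. By Lemma 2.2, Theorem 3.1 and Lemma 3.2, these elements have a common invariant curve $h_w$. It is unique by Lemma 3.1(ii), so it may be taken real. There are three cases.

1. $h_w=y$. By Lemma 3.1(i), every $v\in N_w$ has $qv_y>\delta(w)$, and hence $v_x<0$.
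2. $h_w=x$. Likewise, every $v\in N_w$ has $v_y<0$.
3. $h_w$ is a binomial. Neither $x$ nor $y$ is invariant, so $N_w$ contains a vector with $v_x<0$ and a vector with $v_y<0$.

*The third kind occurs.* As the slope $q/p$ runs over $(0,\infty)$, the set $N_w$ is a single vertex of the convex hull of $N$, except at finitely many rational slopes. At each of these it contains both neighbouring vertices.

A vector of positive degree cannot have two negative coordinates. So if the third case never occurred, neighbouring vertices would belong to the same case, and hence all of them would. But $0\in N$, so the vertex for small $q/p$ has $v_x\ge0$, and the vertex for large $q/p$ has $v_y\ge0$. This is a contradiction.

*The descent.* Take $w$ of the third kind. By Lemma 3.1(iii), after interchanging $x$ and $y$ if necessary, we have $w=(1,r)$ and $h_w=y-\gamma x^r$ with real $\gamma$.

Put $\delta=\delta(1,r)$. The set $N_w$ lies on the line $v_x+rv_y=\delta$ and has points on both sides of the axis $v_y=0$. So its convex hull contains $(\delta,0)$. Therefore $\delta(p,q)\ge p\delta\ge\delta$ for all $p,q\ge1$, and $\mu=\delta$ is a positive integer.

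Now pass to the variables $x$ and $y-\gamma x^r$. This change is homogeneous for the weights $(1,r)$, so $\delta(1,r)$ is unchanged. The invariant curve becomes the second coordinate, and we are in the first case: $v_x<0$ on the new set $N_w$. Hence $\delta(1+\epsilon,r)<\delta$ for small $\epsilon>0$, and $\mu$ has decreased. ∎

*Comment 1.* No annihilator is needed in the representation through the generators. The coordinates are common to the whole set ${\cal T}$. Thus a Hamiltonian and its second-order integrals with a common moderate flag take the form (4) simultaneously.

*Comment 2.* A vector field in the plane whose iterates span a finite-dimensional space on each polynomial preserves a moderate flag $W^n$, as in Subsection 1.4. So for vector fields the growth condition is automatic, and the theorem recovers the reduction behind the normal forms of [8,9,10].

The growth condition can be tested on a flag determined by the operator itself. Let $T$ have order at most two, and let the polynomial solutions of (0) span ${\bf R}[x,y]$. Let $V_0$ be the smallest invariant space containing $1$. Let $V_{n+1}$ be the smallest invariant space containing $V_n+xV_n+yV_n$.

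**COROLLARY 1** *Either $\dim V_n=O(n^2)$, and $T$ can be brought to the form (4), or $\dim V_n\ge(1+\epsilon)^n$ for some $\epsilon>0$ and all large $n$. No intermediate growth occurs.*

**Proof.** If the second alternative fails, the flag is moderate and the Main Theorem applies. In the new variables the old $x$ and $y$ lie in some ${\cal P}_{r,d}$. By induction, $V_n\subset{\cal P}_{r,dn}$. ∎

We turn to the question raised in [4]. Let $\Omega\subset{\bf R}^2$ be a bounded domain, equal to the interior of its closure, carrying a probability measure with a smooth positive density. Let $L$ be a second-order elliptic operator on $\Omega$ with $L1=0$. Suppose that ${\bf R}[x,y]$ has an orthogonal basis of eigenfunctions of $L$. No ordering of this basis by a degree is assumed.

**COROLLARY 2** *If $L$ preserves a moderate flag, or if the basis is recurrent, then a polynomial change of variables turns the domain, the measure and $L$ into one of the models classified in [3,4].*

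**Proof.** In the variables of the Main Theorem, $L$ preserves each ${\cal P}_{r,n}$ and is symmetric on it. So each ${\cal P}_{r,n}$ has an orthogonal basis of eigenfunctions. This is the defining condition of the problem solved in [3] for $r=1$ and in [4] for $r\ge2$. ∎

Two cases remain outside these results. We have not treated operators with a single invariant space, or with an increasing sequence of spaces which does not exhaust the polynomials. We have also not excluded the exponential alternative in Corollary 1, although we know no example of it.

**Conjecture.** *Every operator of order at most two in two real variables which preserves a flag can be brought to the form (4) by a polynomial change of variables.*

The growth condition entered only through Lemma 2.2(ii). To prove the conjecture it would therefore suffice to prove Theorem 3.1 with local nilpotence as its only hypothesis.
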